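\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{subroutine}[theorem]{Subroutine}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pro}{\mathbb{P}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{A Cut-and-Paste Algorithm for Schottky Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
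Computations on a Mumford curve start from generators of its Schottky group that are in good position. Morrison and Ren gave an algorithm that either finds such generators or shows that the given $p$-adic matrices do not freely generate a Schottky group. We give a short proof of their theorem. It rests on one operation: cut a finite subtree of the Bruhat--Tits tree in two, and use a generator to move one piece onto the other. The subtree loses a vertex each time, so the number of steps is at most linear in the total distance by which the input matrices move a base vertex.
\end{abstract}

\maketitle

\section{Introduction}

Mumford curves are the non-Archimedean curves that can be uniformized by Schottky groups \cite{Mu}. Their period matrices, skeleta and canonical embeddings can be computed from generators of the group, and the computations become practical once the generators are in \emph{good position}, meaning that they pair off the boundaries of disjoint balls \cite{MR}. Recent work on theta functions and $p$-adic heights starts from such generators as well \cite{MX,KMMP}. This paper is about how to find them.

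Fix a prime $p$, and let $K=\C_p$, with valuation $\val$ and norm $|x|=p^{-\val(x)}$, where $\val(p)=1$. For $\gamma\in PGL(2,\Q_p)$ represented by a matrix $M=(m_{st})$, define the nonnegative integer
\[
\ell(\gamma)=\val(\det M)-2\min_{s,t}\val(m_{st}).
\]

\begin{defn}
An element of $PGL(2,K)$ is called \emph{hyperbolic} when the eigenvalues of a representing matrix $M$ have unequal norms, or equivalently when $|\tr M|^2>|\det M|$. A finitely generated subgroup is \emph{Schottky} when its only non-hyperbolic element is the identity.
\end{defn}

Apart from the bound on the number of passes, the following is the main result of Morrison and Ren \cite[Algorithm 4.8 and Remark 4.10]{MR}. Arithmetic with the matrix entries is taken to be exact, as it must be if relations are to be recognized.

\begin{theorem}\label{theorem:main}
Let $\gamma_1,\ldots,\gamma_g\in PGL(2,\Q_p)$ generate a group $\Gamma$, and put $L=\sum_i\ell(\gamma_i)$. After at most $2L+2$ passes through its loop, Algorithm \ref{algorithm:main} returns one of the following:
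\begin{itemize}
\item free generators $a_1,\ldots,a_g$ of $\Gamma$ and a good fundamental domain for them;
\item a nonempty reduced word in $\gamma_1,\ldots,\gamma_g$ that equals the identity;
\item an element of $\Gamma$ that is neither hyperbolic nor the identity.
\end{itemize}
The first case occurs if and only if $\gamma_1,\ldots,\gamma_g$ freely generate a Schottky group.
\end{theorem}

The existence of good generators goes back to Gerritzen \cite{Ge}; see \cite[\S I.4]{GP}. Morrison and Ren make it effective by approximation. They list all words of length at most $m$, approximate the tree spanned by the limit set and its quotient by $\Gamma$, build a candidate domain, and run a certification routine, increasing $m$ until it succeeds. A second line of work uses Nielsen reduction for groups acting on trees. Weidmann \cite{We} proved a general non-constructive result, and Conder \cite{Co1,Co2} gave algorithms for two and three generators. The closest work to ours, and the simplest treatment of any number of generators that we know, is that of Markowitz \cite{Ma}. He shortens the generators until Nielsen's three conditions hold, breaks ties with a well-ordering of pairs of half-paths, and controls cancellation in long products. He then constructs a fundamental domain in the tree. His method also gives a canonical basis, which ours does not.

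We shrink a candidate domain instead of shortening the generators. The only invariant is that a finite subtree lies within distance one of its translate by each generator, and the only measure of progress is its number of vertices. No limit set, quotient graph, certification, tie-breaking or cancellation estimate is needed, and the existence of good generators is not assumed.

Several ideas are borrowed. Shrinking a finite graph by identifications is the principle of Stallings folding \cite{St}, developed for groups acting on trees in \cite{KWM} and elsewhere. Our change of generators is a Whitehead automorphism \cite{Wh}. The configuration at which we stop is the one Serre uses to show that a group acting freely on a tree is free \cite[\S I.3.3]{Se}, and turning its edges into balls by taking midpoints follows \cite[Proposition 4.4]{MR}. Our contribution is to carry out the shrinking inside the tree itself, where it can be verified in a few lines.

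Section \ref{section:domains} translates between balls and edges, using only the standard description of the Berkovich line and the Bruhat--Tits tree. Section \ref{section:algorithm} contains the algorithm and its proof, and Section \ref{section:future} poses a question about its cost.

\section{Good fundamental domains and the Bruhat--Tits tree}\label{section:domains}

This section reduces good position to a condition on $2g$ edges of a tree. For $c\in K$ and $r\in|K^\times|$, write $B(c,r)=\{z:|z-c|<r\}$ and $B(c,r)^+=\{z:|z-c|\le r\}$. An \emph{open ball} in $\pro^1=\pro^1(K)$ is a set $B=B(c,r)$ or $B=\pro^1\setminus B(c,r)^+$. Its \emph{closed ball} $B^+$ is $B(c,r)^+$ or $\pro^1\setminus B(c,r)$, respectively.

\begin{defn}[\cite{GP,MR}]\label{definition:good}
Let $a_1,\ldots,a_g\in PGL(2,K)$. Suppose that $B_1,B_1',\ldots,B_g,B_g'$ are open balls whose closed balls are pairwise disjoint, and that for each $i$
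\[
a_i(\pro^1\setminus B_i')=B_i^+,\qquad a_i^{-1}(\pro^1\setminus B_i)=B_i'^+.
\]
Then $a_1,\ldots,a_g$ are \emph{in good position}, and $\pro^1\setminus\bigcup_i(B_i\cup B_i')$ is a \emph{good fundamental domain} for them.
\end{defn}

The same definition applies to analytic balls in the Berkovich line $X=(\pro^1)^{an}$, for which we use the same notation. We will construct the domain in $X$; intersecting with $\pro^1$ gives the domain in $\pro^1$. We recall two standard facts, for which see \cite[Chapters 1--2]{BR} and \cite[\S II.1]{Se}.
\begin{itemize}
\item Any two points of $X$ are joined by a unique path. The action of $PGL(2,K)$ on $\pro^1$ extends to an action on $X$ by homeomorphisms that preserve lengths of paths. Each ball $B(c,r)^+$ determines a point of $X$, and the path components of the complement of that point are $X\setminus B(c,r)^+$ and the balls $B(b,r)$ with $|b-c|\le r$.
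\item For $c\in\Q_p$ and $n\in\Z$, let $[c]_n$ be the point determined by $B(c,p^{-n})^+$. These points, joined by the paths of length one from $[c]_n$ to $[c]_{n+1}$, form the \emph{Bruhat--Tits tree} $T\subset X$. The group $PGL(2,\Q_p)$ acts on $T$, transitively on vertices. The distance $d$ satisfies $d(o,\gamma o)=\ell(\gamma)$, where $o=[0]_0$.
\end{itemize}

\begin{lemma}\label{lemma:moves}
A hyperbolic $\gamma\in PGL(2,\Q_p)$ fixes no vertex and reverses no edge of $T$.
\end{lemma}

\begin{proof}
Otherwise $\gamma^2$ fixes a vertex, so it has a conjugate with $\ell=0$. That conjugate is represented by a matrix in $GL(2,\Z_p)$, whose eigenvalues both have norm $1$.
\end{proof}

Let $e$ be an oriented edge of $T$, with reverse $\bar e$ and midpoint $P_e$. Let $B_e$ be the path component of $X\setminus\{P_e\}$ that contains the head of $e$. If $e$ runs from $[c]_n$ to $[c]_{n+1}$, then $B_e=B(c,r)$ and $B_{\bar e}=X\setminus B(c,r)^+$ with $r=p^{-n-1/2}$. So for either orientation $B_e$ is an open ball, and
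\begin{equation}\label{equation:balls}
B_e^+=X\setminus B_{\bar e},\qquad \gamma B_e=B_{\gamma e}\quad\text{for }\gamma\in PGL(2,\Q_p).
\end{equation}
By a \emph{subtree} we mean a finite, nonempty, connected set $V$ of vertices of $T$. An oriented edge \emph{leaves} $V$ if its tail is in $V$ and its head is not.

\begin{lemma}\label{lemma:edges}
Let $a_1,\ldots,a_g\in PGL(2,\Q_p)$. Suppose that $e_1,e_1',\ldots,e_g,e_g'$ are $2g$ distinct edges leaving a subtree $V$, with $a_ie_i'=\bar e_i$ for all $i$. Then the balls $B_i=B_{e_i}$ and $B_i'=B_{e_i'}$ satisfy Definition \ref{definition:good}.
\end{lemma}

\begin{proof}
By \eqref{equation:balls} we have $a_i(X\setminus B_i')=X\setminus B_{\bar e_i}=B_i^+$, and likewise for $a_i^{-1}$. For disjointness, fix $v\in V$ and let $e$ and $f$ leave $V$. Then $v$ lies in $B_{\bar e}$ and in $B_{\bar f}$, so the path from $v$ to any point of $B_e^+\cap B_f^+$ contains both $P_e$ and $P_f$. If there is such a point, then one midpoint, say $P_e$, lies on the path from $v$ to the other. That path consists of edges inside $V$ followed by half of $f$, so $e=f$.
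\end{proof}

Finally, the classical ping-pong argument shows that a good fundamental domain certifies that the group is Schottky.

\begin{lemma}\label{lemma:pingpong}
If $a_1,\ldots,a_g$ are in good position, then every nonempty reduced word in them is hyperbolic.
\end{lemma}

\begin{proof}
Put $D(a_i)=B_i$ and $D(a_i^{-1})=B_i'$, so that each letter $h$ maps $\pro^1\setminus D(h^{-1})$ onto $D(h)^+$. After conjugation, we may assume that the word $\gamma=h_1\cdots h_k$ has $h_1\ne h_k^{-1}$. Let $E=\pro^1\setminus D(h_k^{-1})$. Applying the letters from right to left and using the disjointness of the closed balls gives
\[
\gamma E\subseteq D(h_1)^+\subseteq\pro^1\setminus D(h_k^{-1})^+\subsetneq E.
\]
Choose a coordinate in which $E=B(0,1)^+$. Since $\gamma$ has no pole in $E$, we can write $\gamma z=b+\delta z/(cz+1)$ with $|c|<1$ and $|b|\le1$. The map $z\mapsto z/(cz+1)$ permutes $E$, so $\gamma E\subsetneq E$ forces $|\delta|<1$. The matrix $\left(\begin{smallmatrix}\delta+bc&b\\c&1\end{smallmatrix}\right)$ of $\gamma$ has determinant $\delta$ and trace of norm $1$, so it is hyperbolic.
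\end{proof}

\section{Reaching Good Position by Cutting and Pasting}\label{section:algorithm}

We now look for the subtree and the edges required by Lemma \ref{lemma:edges}. We first state the invariant, then give a subroutine that shrinks the subtree, and then give the main algorithm. For sets of vertices, $d$ denotes the smallest distance between their members.

\begin{defn}
A subtree $V$ \emph{fits} $a_1,\ldots,a_g$ if $d(V,a_iV)\le1$ for all $i$.
\end{defn}

\begin{subroutine}[Cut and Paste]\label{subroutine:cut}\quad
\begin{algorithmic}[1]
\Require A subtree $V$ that fits $a_1,\ldots,a_g$, an index $i$, and a vertex $v$ such that $v$ and $a_iv$ are distinct and both lie in $V$.
\Ensure Generators $b_1,\ldots,b_g$ of the same group, and a subtree $W$ that fits them and has fewer vertices than $V$.
\State Delete an edge on the path from $v$ to $a_iv$, splitting $V$ into subtrees $V_0\ni v$ and $V_1\ni a_iv$.
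\State Let $W\gets V_0\cup a_i^{-1}V_1$ and $b_i\gets a_i$.
\State For each $j\ne i$, choose $s,t\in\{0,1\}$ with $d(V_s,a_jV_t)\le1$, and let $b_j\gets a_i^{-s}a_ja_i^{t}$.
\State \Return $b_1,\ldots,b_g$ and $W$.
\end{algorithmic}
\end{subroutine}

\begin{proof}
The subtrees $V_0$ and $a_i^{-1}V_1$ share the vertex $v$, so their union $W$ is connected and has fewer vertices than $V$. Since $W\supseteq V_0$ and $b_iW\supseteq V_1$, we have $d(W,b_iW)\le d(V_0,V_1)=1$. For $j\ne i$, the choice in Step 3 is possible because $d(V,a_jV)\le1$. Since $W$ contains $a_i^{-s}V_s$ and $a_i^{-t}V_t$,
\[
d(W,b_jW)\le d(a_i^{-s}V_s,\;b_ja_i^{-t}V_t)=d(V_s,a_jV_t)\le1.
\]
The change of generators is undone by $a_j=b_i^{s}b_jb_i^{-t}$.
\end{proof}

Suppose now that $V$ fits $a_1,\ldots,a_g$ but meets none of the $a_iV$. For each letter $x=a_i^{\pm1}$, the subtrees $V$ and $xV$ are then at distance exactly one. As $T$ has no cycles, there is a unique oriented edge $e(x)$ from $V$ to $xV$. The edge $x\,e(x^{-1})$ runs from $xV$ to $V$, so
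\begin{equation}\label{equation:pairing}
x\,e(x^{-1})=\overline{e(x)}.
\end{equation}
If these $2g$ edges are distinct, Lemma \ref{lemma:edges} applies. If two of them coincide, a change of one generator lets us cut again.

\begin{algorithm}[Good Generators or an Obstruction]\label{algorithm:main}\quad
\begin{algorithmic}[1]
\Require Elements $\gamma_1,\ldots,\gamma_g\in PGL(2,\Q_p)$.
\Ensure One of the three outputs listed in Theorem \ref{theorem:main}.
\State Let $V$ be the set of vertices on the paths from $o$ to $\gamma_1o,\ldots,\gamma_go$, and let $a_i\gets\gamma_i$ for all $i$. From here on, keep track of each $a_i$ as a reduced word $w_i$ in the inputs.
\Loop
\If {some $a_i$ is not hyperbolic}
\State \Return the word $w_i$ if $a_i$ is the identity, and the element $a_i$ otherwise.
\ElsIf {$a_iv\in V$ for some $i$ and some $v\in V$}
\State Replace $a_1,\ldots,a_g$ and $V$ by the output of Subroutine \ref{subroutine:cut}.
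\ElsIf {$e(x)=e(y)$ for some $x=a_i^{\pm1}$ and $y=a_j^{\pm1}$ with $i\ne j$}
\State Let $a_i\gets y^{-1}x$.
\Else
\State \Return $a_1,\ldots,a_g$ and the balls $B_i=B_{e(a_i)}$ and $B_i'=B_{e(a_i^{-1})}$.
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We first check that $V$ always fits $a_1,\ldots,a_g$. This holds after Step 1, since $\gamma_io\in V\cap\gamma_iV$. In Step 6 we have $a_iv\ne v$ by Lemma \ref{lemma:moves}, so the subroutine applies and preserves the fit. In Step 8 the head of $e(x)=e(y)$ lies in $xV\cap yV$, so $V$ meets its translate by the new generator $y^{-1}x$.

The last observation also shows that a pass that executes Step 8 is followed by one that executes Step 4 or Step 6. The subtree starts with at most $L+1$ vertices, so Step 6 is executed at most $L$ times, and hence Step 8 at most $L+1$ times. Including the pass that returns, there are at most $2L+2$ passes.

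Steps 6 and 8 are invertible substitutions, so $w_1,\ldots,w_g$ is always a basis of the free group $F_g$ on the input symbols. In particular no $w_i$ is empty. Thus Step 4 gives the second or third output, and either one shows that the inputs do not freely generate a Schottky group.

In Step 10, edges $e(x)$ that belong to different generators are distinct. Also $e(a_i)\ne e(a_i^{-1})$, since otherwise $a_i$ would reverse this edge by \eqref{equation:pairing}, contrary to Lemma \ref{lemma:moves}. By \eqref{equation:pairing} and Lemma \ref{lemma:edges}, the balls returned define a good fundamental domain. The natural surjection $F_g\to\Gamma$ sends the basis $w_1,\ldots,w_g$ to $a_1,\ldots,a_g$, so by Lemma \ref{lemma:pingpong} it sends every nontrivial element to a hyperbolic one. Hence $\Gamma$ is Schottky, and both the $a_i$ and the $\gamma_i$ generate it freely.
\end{proof}

\begin{remark}
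Every step is a finite computation with $2\times2$ matrices. Store the vertex $Mo$ as the matrix $M$, so that $d(Mo,No)=\ell(M^{-1}N)$ decides equality and adjacency. Scaling and column operations over $\Z_p$ bring $M$ to the form $\left(\begin{smallmatrix}p^n&c\\0&1\end{smallmatrix}\right)$, and then $Mo=[c]_n$. This gives the centers and radii in Step 10. It also gives the paths in Step 1: the path from $o$ to $[c]_n$ is $[0]_0,\ldots,[0]_m=[c]_m,\ldots,[c]_n$, where $m=\min\{0,n,\val(c)\}$.
\end{remark}

\begin{remark}
When Step 4 finds that $a_i$ is the identity, we may discard $a_i$ and continue with the same $V$. The algorithm then decides whether $\Gamma$ is Schottky even if the inputs are redundant, and finds good generators whenever it is. This reproves Gerritzen's existence theorem for subgroups of $PGL(2,\Q_p)$.
\end{remark}

\begin{example}
(1) Let $p=3$, and take from \cite[Example 2.3]{MR} the matrices
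\[
\alpha=\begin{bmatrix}-5&32\\-8&35\end{bmatrix},\qquad
\beta=\begin{bmatrix}-13&80\\-8&43\end{bmatrix}.
\]
Put $u=[1]_1$, $u'=[4]_2$, $q=[2]_1$ and $q'=[5]_2$, so that $\alpha u=[4]_3$ and $\beta q=[5]_3$. On the input $(\alpha,\alpha\beta)$, the initial subtree is the path
\[
o,\ u,\ u',\ \alpha u,\ \alpha o,\ \alpha q,\ \alpha q',\ \alpha\beta q,\ \alpha\beta o.
\]
In the first pass, cut between $u'$ and $\alpha u$, move the second piece by $\alpha^{-1}$, and take $(s,t)=(1,0)$. The generators become $(\alpha,\beta)$, and the subtree becomes $\{u',u,o,q,q',\beta q,\beta o\}$. In the second pass, cut between $q'$ and $\beta q$, move the second piece by $\beta^{-1}$, and take $(s,t)=(0,0)$. This leaves $\{u',u,o,q,q'\}$. The third pass returns $(\alpha,\beta)$ with
\[
B_1=B(4,3^{-5/2}),\quad B_1'=B(1,3^{-3/2}),\quad B_2=B(5,3^{-5/2}),\quad B_2'=B(2,3^{-3/2}).
\]
As a check, $\alpha$ multiplies the coordinate $\zeta=(z-4)/(z-1)$ by $9$. It therefore maps $\pro^1\setminus B_1'=\{|\zeta|\le3^{1/2}\}$ onto $B_1^+=\{|\zeta|\le3^{-3/2}\}$.

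(2) Morrison and Ren report that their algorithm is inefficient on the input $(\alpha,\alpha^{100}\beta)$, where recovering $\beta$ takes a word of length $101$ \cite[Remark 4.9]{MR}. Here $L=210$, so Algorithm \ref{algorithm:main} needs at most $422$ passes.

(3) Let $\gamma_1z=pz$ and $\gamma_2z=pz+p$. The first pass, with $i=1$ and $s=t=0$, shrinks $\{o,[0]_1\}$ to $\{o\}$ and keeps both generators. Now $e(\gamma_1)=e(\gamma_2)$, so the second pass replaces $\gamma_2$ by $\gamma_1^{-1}\gamma_2\colon z\mapsto z+1$. The third pass returns this element, and the group is not Schottky.
\end{example}

\section{Future Directions: The Size of the Output}\label{section:future}

Theorem \ref{theorem:main} counts passes, each of which handles at most $L+1$ vertices and their translates by the generators. It does not count bit operations. The words $w_i$ may lengthen at every pass, and exact rational entries may grow with them. We have not implemented the algorithm, and so have not measured this growth.

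\begin{question}
If the input matrices have rational entries, can the choices in Algorithm \ref{algorithm:main} be made so that the bit size of the output is polynomial in that of the input?
\end{question}

\end{document}
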